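\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ddbar}{i\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Balanced metrics from free rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiose, R\u asdeaconu and \c Suvaina proved that a Moishezon manifold, or a
threefold of class $\mathcal C$, is uniruled exactly when it has a balanced
metric of positive total scalar Chern curvature. We give a short proof in which
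the metric is obtained by averaging the small deformations of one free rational
curve. The construction works on every uniruled balanced manifold.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A compact complex manifold $X$ is uniruled when each of its points lies on a
rational curve. Among K\"ahler surfaces, the uniruled ones are those carrying a
K\"ahler metric of positive total scalar curvature, by a theorem of Yau
\cite{yau}. This criterion fails in every dimension $n\geq 3$, as Sha and Wang
have recently shown \cite{sha-wang}. It survives if one allows balanced
metrics, that is, Hermitian metrics $\omega$ with $d\omega^{n-1}=0$. This is
the result of Chiose, R\u asdeaconu and \c Suvaina \cite[Theorem D]{crs} of
which we give a simpler proof.

\begin{main}[Chiose--R\u asdeaconu--\c Suvaina]
\label{characterization}
Let $X$ be a Moishezon manifold of any dimension, or a threefold of class
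$\mathcal C$. Then the four conditions below are equivalent:
\begin{itemize}
\item[i)] the canonical bundle $K_X$ is not pseudoeffective;
\item[ii)] $X$ is uniruled;
\item[iii)] some balanced metric on $X$ has positive total scalar Chern
curvature;
\item[iv)] some Gauduchon metric on $X$ has positive total scalar Chern
curvature.
\end{itemize}
\end{main}

Here Moishezon means bimeromorphic to a projective manifold, and class
$\mathcal C$ means bimeromorphic to a compact K\"ahler manifold.

\medskip

The work in \cite{crs} lies in the implication $ii)\Longrightarrow iii)$, which
is proved there in two steps. First, a metric with the right sign is found on a
bimeromorphic model of $X$. This is done by the minimal model program or, in
the Moishezon case, alternatively by the cone duality of Boucksom, Demailly,
P\u aun and Peternell \cite{bdpp} and an argument of Toma \cite{toma}. Second,
the sign condition is shown to be a bimeromorphic invariant. This requires weak
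factorization, Hahn--Banach dualities between positive cones in Bott--Chern and
Aeppli cohomology, and total transforms of positive
$\partial\bar\partial$-closed currents.

Later work has extended both steps, again through duality. Tosatti's proof of
the transcendental Morse inequality \cite{tosatti}, combined with
\cite{toma, fu-xiao}, identifies the movable cone of any compact K\"ahler
manifold with the closure of its balanced cone. Xiao
\cite[Proposition 2.3]{xiao} showed that modifications push balanced classes
forward to balanced classes.

\medskip

We replace the two steps by a direct construction on $X$, which needs no
K\"ahler model.

\begin{main}
\label{construction}
Let $X$ be a compact balanced manifold of dimension $n\geq 2$ whose rational
curves cover a non-empty open set. Then there is a balanced metric $\omega$ on
$X$ with
$$
\int_X c_1(K_X)\wedge\omega^{n-1}<0.
$$
\end{main}

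The metric is given by a formula. Take a free rational curve, let $C_b$ be its
small deformations, parametrized by a ball $B$, and let $\mu$ be a smooth
probability measure with compact support in $B$. Starting from any balanced
metric $\omega_0$, set
$$
\omega^{n-1}=\int_B [C_b]\,\mu(b)+\varepsilon\,\omega_0^{n-1}.
$$
The integral is a closed positive current, and its pairing with $c_1(K_X)$ is
$K_X\cdot C_b\leq -2$. The point is that it is a \emph{smooth} form, because a
free curve can be moved in every direction at every one of its points. So any
small $\varepsilon>0$ will do.

\medskip

To deduce Theorem \ref{characterization} we quote two earlier results, both of
which are also quoted in \cite{crs}. One is that manifolds of class
$\mathcal C$ are balanced, due to Alessandrini and Bassanelli \cite{ab93, ab95}.
It only supplies $\omega_0$, with no information on the sign of the curvature,
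and it is not needed when $X$ is K\"ahler. The other is the implication
$i)\Longrightarrow ii)$ for projective manifolds \cite{bdpp} and for K\"ahler
threefolds \cite{brunella}. It plays no role in the construction of the metric.
Ou \cite{ou} has extended it to all compact K\"ahler manifolds, and with his
result our proof gives Theorem \ref{characterization} for class $\mathcal C$ in
every dimension. Theorem \ref{construction} also yields the theorem of
\cite{crs} on twistor spaces, without any curvature computation
(Section \ref{sec-twistor}).

\medskip

The tools we use are classical. Lemma \ref{free} is the analytic version of a
standard fact on free curves \cite[II.3 and IV.1.9]{kollar}. A free curve
appears in \cite{crs} as well, where it serves to show that the canonical
bundle is not pseudoeffective. Smoothing a cycle by averaging its displacements
is the idea behind de Rham's regularization of currents; see also Sullivan
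\cite{sullivan}. Michelsohn \cite{michelsohn} used integration along fibers to
push balanced metrics forward under proper submersions. Close in spirit is the
recent work of Qing, Sun and Zhou \cite{qsz}, who use the local deformations of
a very free curve to build uniformly RC-positive metrics on the tangent bundle
of a rationally connected manifold.

\section{Total scalar Chern curvature}
\label{sec-curvature}

This section fixes the notation. Throughout, $X$ is a connected compact complex
manifold of dimension $n$, and a Hermitian metric is identified with its
$(1,1)$-form $\omega$. The metric is Gauduchon if
$\partial\bar\partial\omega^{n-1}=0$, so balanced metrics are Gauduchon.

\medskip

Let $\kappa$ be the first Chern form of a fixed smooth Hermitian metric on
$K_X$. The bundle $K_X$ is pseudoeffective if it has a singular metric with
plurisubharmonic local weights, that is, if $\kappa+\ddbar\varphi\geq 0$ as a
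current for some real $\varphi\in L^1(X)$.

The scalar Chern curvature $s_C$ of $\omega$ is defined by
$s_C\,\omega^n=n\Ric(\omega)\wedge\omega^{n-1}$, where $\Ric(\omega)$ is the
Chern--Ricci form. We have $\Ric(\omega)=-2\pi\kappa+\ddbar u$ for a smooth
function $u$. Hence, by Stokes' theorem, the total scalar Chern curvature of a
Gauduchon metric is
\begin{equation}
\label{total}
\int_X s_C\,\frac{\omega^n}{n!}
=-\frac{2\pi}{(n-1)!}\int_X\kappa\wedge\omega^{n-1}.
\end{equation}
The last integral does not depend on the choice of $\kappa$, and is also
written $\int_X c_1(K_X)\wedge\omega^{n-1}$.

\medskip

A real $(n-1,n-1)$-form $\Omega$ is semipositive if
$i\xi\wedge\bar\xi\wedge\Omega\geq 0$ for every $(1,0)$-covector $\xi$, and
strictly positive if the inequality is strict for $\xi\neq 0$. For $n\geq 2$,
every smooth strictly positive $\Omega$ equals $\omega^{n-1}$ for a unique
Hermitian metric $\omega$ \cite[page 279]{michelsohn}. Indeed, in suitable
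local frames $\omega\mapsto\omega^{n-1}$ is the map $A\mapsto(\det A)A^{-1}$ on
positive definite Hermitian matrices, which has the smooth inverse
$M\mapsto(\det M)^{1/(n-1)}M^{-1}$. To give a balanced metric is therefore to
give a smooth, closed, strictly positive $(n-1,n-1)$-form.

\section{Rational curves and balanced metrics}
\label{sec-main}

\subsection{Free rational curves}

We need two basic facts on deformations of maps.

\begin{itemize}
\item[(D)] The holomorphic maps $\PP^1\to X$, with the compact-open topology,
form a complex space, and the evaluation $(f,z)\mapsto f(z)$ is holomorphic
(Douady \cite{douady}).

\item[(K)] Let $f:\PP^1\to X$ be holomorphic, with $H^1(\PP^1,f^*T_X)=0$. Then
there are a ball $B\subset\CC^N$ centered at $0$ and a holomorphic map
$F:B\times\PP^1\to X$ with $F(0,\cdot)=f$, such that
$v\mapsto\partial_vF(0,\cdot)$ is an isomorphism from $\CC^N$ onto
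$H^0(\PP^1,f^*T_X)$. This is Kodaira's theorem \cite{kodaira} for the graph of
$f$ in $\PP^1\times X$: its normal bundle is $f^*T_X$, and its small
deformations are again graphs.
\end{itemize}

Given a map $F:B\times\PP^1\to X$, we write $f_b=F(b,\cdot)$.

\begin{lemma}
\label{free}
Suppose that the rational curves of $X$ cover a non-empty open set. Then there
are a ball $B\subset\CC^N$ and a holomorphic submersion $F:B\times\PP^1\to X$
such that $\deg f_b^*K_X\leq-2$ for all $b\in B$.
\end{lemma}

\begin{proof}
The non-constant maps form an open subset of the complex space in (D). This
subset is second countable, as it lies in the separable metric space of
continuous maps $\PP^1\to X$. Stratifying it by successive singular loci, we
write it as a countable union of complex manifolds. For one of them, say $S$,
the image of the evaluation $e:S\times\PP^1\to X$ has positive measure. By
Sard's theorem, $de$ is surjective at some point $(f,z)$.

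Every tangent vector of $S\times\PP^1$ at $(f,z)$ extends to a holomorphic
section of $T_{S\times\PP^1}$ along $\{f\}\times\PP^1$. Applying $de$, we see
that the global sections of $f^*T_X$ span its fiber at $z$. In the splitting
$$
f^*T_X\simeq\OO(a_1)\oplus\dots\oplus\OO(a_n)
$$
we therefore have $a_j\geq 0$ for all $j$; in other words, $f$ is free. Since
$df:\OO(2)\to f^*T_X$ is non-zero, some $a_j$ is at least $2$. Thus $f^*T_X$ is
globally generated, $H^1(\PP^1,f^*T_X)=0$, and $\deg f^*K_X\leq-2$.

Let $F$ be the family given by (K). By global generation, $dF$ is surjective at
every point of $\{0\}\times\PP^1$. As $\PP^1$ is compact, $F$ becomes a
submersion after shrinking $B$. Each $f_b$ is homotopic to $f$, so
$\deg f_b^*K_X=\deg f^*K_X$.
\end{proof}

\subsection{Averaging}

We now turn this family of curves into a smooth form.

\begin{lemma}
\label{average}
Let $F:B\times\PP^1\to X$ be a holomorphic submersion, and let $\mu\geq 0$ be a
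smooth form of top degree with compact support in $B$. Then there is a smooth,
closed, semipositive $(n-1,n-1)$-form $\Theta$ on $X$ such that
\begin{equation}
\label{theta}
\int_X\alpha\wedge\Theta=\int_B\Big(\int_{\PP^1}f_b^*\alpha\Big)\mu(b)
\end{equation}
for every smooth $2$-form $\alpha$ on $X$.
\end{lemma}

\begin{proof}
Let $p:B\times\PP^1\to B$ be the projection. The right-hand side of
\eqref{theta} equals $\int_{B\times\PP^1}F^*\alpha\wedge p^*\mu$, and $p^*\mu$
has compact support. We take for $\Theta$ the integral of $p^*\mu$ along the
fibers of $F$. Explicitly, a partition of unity splits $p^*\mu$ into finitely
many forms, each compactly supported in a chart where $F$ is a projection
$(x,y)\mapsto x$. Integrating each of them in $y$ and adding the results gives
a smooth real $(2n-2)$-form $\Theta$ on $X$. It satisfies \eqref{theta} by
Fubini's theorem.

The other properties are read off from the right-hand side of \eqref{theta}.
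It vanishes when $\alpha$ has type $(2,0)$ or $(0,2)$, so $\Theta$ has type
$(n-1,n-1)$. It vanishes when $\alpha$ is exact, so $d\Theta=0$. It is
non-negative when $\alpha=i\xi\wedge\bar\xi$ for a smooth $(1,0)$-form $\xi$,
and taking $\xi$ with small support shows that $\Theta$ is semipositive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{construction}]
Take $F$ from Lemma \ref{free}, and $\Theta$ from Lemma \ref{average} with
$\int_B\mu=1$. Since $\int_{\PP^1}f_b^*\kappa=\deg f_b^*K_X$, formula
\eqref{theta} gives $\int_X\kappa\wedge\Theta\leq-2$. Let $\omega_0$ be a
balanced metric. For $\varepsilon>0$, the form
$\Theta+\varepsilon\omega_0^{n-1}$ is smooth, closed and strictly positive, so
it equals $\omega^{n-1}$ for a balanced metric $\omega$. If $\varepsilon$ is
small, then
\[
\int_X\kappa\wedge\omega^{n-1}
\leq-2+\varepsilon\int_X\kappa\wedge\omega_0^{n-1}<0.\qedhere
\]
\end{proof}

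\begin{rmk}
By \eqref{theta}, the class of $\Theta$ is Poincar\'e dual to $f_*[\PP^1]$. If
$X$ is projective and $\omega_0$ is a Hodge metric, then
$m\Theta+\omega_0^{n-1}$, for a large integer $m$, defines a metric as in
Theorem \ref{construction} whose class is integral. This recovers the
refinement given in \cite{crs} for projective manifolds.
\end{rmk}

\subsection{The uniruledness criterion}

Here are the two quoted results mentioned in the introduction.

\begin{itemize}
\item[(AB)] Of two bimeromorphic compact complex manifolds, one is balanced if
and only if the other is. In particular, manifolds of class $\mathcal C$ are
balanced \cite{ab93, ab95}.

\item[(U)] Let $Y$ be a projective manifold or a compact K\"ahler threefold. If
$K_Y$ is not pseudoeffective, then $Y$ is uniruled
(\cite[Corollary 0.3]{bdpp}, \cite[Corollary 1.2]{brunella}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{characterization}]
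For $n=1$ each condition says that $X=\PP^1$, so let $n\geq 2$.

\smallskip

$ii)\Longrightarrow iii)$. The manifold $X$ is balanced by (AB). Apply Theorem
\ref{construction} and \eqref{total}.

\smallskip

$iii)\Longrightarrow iv)$. Balanced metrics are Gauduchon.

\smallskip

$iv)\Longrightarrow i)$. If $\kappa+\ddbar\varphi\geq 0$ and $\omega$ is
Gauduchon, then
$$
\int_X\kappa\wedge\omega^{n-1}
=\int_X(\kappa+\ddbar\varphi)\wedge\omega^{n-1}\geq 0.
$$
By \eqref{total}, the total scalar Chern curvature of $\omega$ is not positive.

\smallskip

$i)\Longrightarrow ii)$. As in \cite{crs}, we reduce to (U). Choose a
modification $\pi:Y\to X$, where $Y$ is a projective manifold if $X$ is
Moishezon, and a K\"ahler threefold otherwise. It is an isomorphism over the
complement of an analytic set $Z\subset X$ of codimension at least two. A
singular metric on $K_Y$ with plurisubharmonic weights would induce one on
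$K_X$ over $X\setminus Z$, and hence over $X$, because plurisubharmonic
functions extend across $Z$. So $K_Y$ is not pseudoeffective, and $Y$ is
uniruled by (U). Therefore $X$ is uniruled.\footnote{This last step is
standard; we recall why the points of $Z$ are covered too. A uniruled compact
K\"ahler manifold $Y$ is swept out by an analytic family of connected
$1$-cycles $C_s$ with rational components, parametrized by a compact
irreducible space \cite{fujiki78, fujiki81}. If $\pi$ contracted some $C_s$ to
a point, it would map all nearby cycles into a coordinate ball, and so contract
them as well. By irreducibility, the whole family would lie in $\pi^{-1}(Z)$,
which is impossible. Hence each $\pi(C_s)$ is a union of rational curves, and
these sets cover $X$.}
\end{proof}

\begin{rmk}
For manifolds of class $\mathcal C$, the restriction $n=3$ entered only through
(U). By \cite[Theorem 1.1]{ou}, statement (U) holds for every compact K\"ahler
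manifold $Y$. With that result, the proof above gives Theorem
\ref{characterization} for all manifolds of class $\mathcal C$.
\end{rmk}

\begin{rmk}
Any proof of Theorem \ref{characterization} has to quote or reprove (U), which
is a special case of $i)\Longrightarrow ii)$. The same is true of the fact that
every Moishezon manifold $M$ is balanced. Indeed, $ii)\Longrightarrow iii)$
gives a balanced metric on $M\times\PP^1$, and integration along $\PP^1$ then
gives one on $M$.
\end{rmk}

\section{Twistor spaces}
\label{sec-twistor}

Theorem \ref{construction} applies outside class $\mathcal C$ as well. The
twistor space $\mathcal Z$ of a closed anti-self-dual four-manifold is a
compact complex threefold, smoothly fibered by rational curves \cite{ahs}, and
it is balanced (\cite[Section 6]{michelsohn}, \cite{muskarov}). With (AB),
these two facts suffice to recover \cite[Theorem E]{crs}.

\begin{cor}
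If a compact complex manifold $X$ is bimeromorphic to a twistor space
$\mathcal Z$, then some balanced metric on $X$ has positive total scalar Chern
curvature.
\end{cor}

\begin{proof}
By (AB), $X$ is balanced. A bimeromorphic map $\mathcal Z\dashrightarrow X$
restricts to an isomorphism $U\to V$ between dense Zariski open sets. On each
twistor fiber that meets $U$ it induces a non-constant meromorphic, hence
holomorphic, map $\PP^1\to X$. The images of these maps cover $V$, so Theorem
\ref{construction} applies.
\end{proof}

\end{document}
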